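\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\one}{\mathbf 1}
\newcommand{\uL}{\underline L}

\title{Thin causal diamonds and the continuum limit of the causal set action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benincasa--Dowker action of a causal set is computed by counting points in causal diamonds. Its mean over Poisson samples of a globally hyperbolic spacetime was conjectured to converge, as the density $\rho$ tends to infinity, to the Einstein--Hilbert action plus a corner term. We decide this conjecture in dimension four. It holds for regions bounded by spacelike hypersurfaces or smooth light cones, provided no achronal null geodesic segment in the region has conjugate endpoints. It is false in general: the simplest caustic, a cusp, makes the mean action tend to $-\infty$ like $\rho^{3/14}$. This happens in vacuum spacetimes and persists under perturbation of the metric.
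\end{abstract}

\tableofcontents

\section{Introduction}

The causal order of a spacetime determines its conformal class \cite{HKM}, and a volume element determines the remaining factor. Causal set theory \cite{BLMS,Sur} builds an approach to quantum gravity on this fact. It replaces spacetime by a locally finite partial order, and volume by counting. Closely related ingredients underlie nonsmooth Lorentzian geometry. McCann and S\"amann \cite{McS} constructed measures and a dimension from the rule that a causal diamond of height $\tau$ has volume $\omega_n\tau^n$. One of their motivations was the expectation in quantum gravity that curvature, too, emerges from order and volume. For the reconstruction of a spacetime and of its curvature from order and counting, see \cite{Bra,Mad}.

A dynamical theory needs more than reconstruction. It needs an \emph{action}: a number attached to every finite order, with no reference to a frame or to preferred diamonds, which approximates the Einstein--Hilbert action when the order is sampled from a spacetime. The standard candidate is due to Benincasa and Dowker \cite{BD}, following Sorkin \cite{Sor}. Let $\Omega$ be a region in a four-dimensional spacetime, and sample a Poisson process of density $\rho$ in it. Let $N$ be the number of points, and $N_k$ the number of causally related pairs with exactly $k$ points strictly between them. The action is
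\begin{equation}\label{action}
 S_\rho:=\frac4{\sqrt6}\,\rho^{-1/2}\bigl(N-N_0+9N_1-16N_2+8N_3\bigr).
\end{equation}
The \emph{Benincasa--Dowker conjecture}, as stated in \cite{Dow}, asserts that for globally hyperbolic $\Omega$ of finite volume the mean $\E S_\rho$ converges to $\frac12\int_\Omega\Scal$ plus the area of the \emph{joint} $\mathcal J$, the surface where the past and future boundaries meet. Dowker, Liu and Lloyd-Jones \cite{DLL} refined the joint term. They proposed the weight $\coth\Theta$ when the boundaries are spacelike and meet at hyperbolic angle $\Theta$.

The conjecture has been verified for flat diamonds \cite{BDJS}, and to first order in the curvature for small diamonds \cite{Dow,MW}. Belenchia, Benincasa and Dowker \cite{BBD} derived the limit of the associated discrete wave operator under assumptions which exclude caustics. To our knowledge, no earlier result covers a finite region of a general curved spacetime.

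The difficulty comes from Lorentz invariance. A pair of points enters \eqref{action} when its diamond has volume of order $1/\rho$, and such a diamond need not be small. It can be a thin neighborhood of a long null geodesic. These distant pairs contribute terms of order $\rho$ to each summand of \eqref{action}, and the conjecture requires them to cancel. The local volume asymptotics of \cite{GS,McS} say nothing about them. We show that they do cancel as long as light does not focus, and that at the simplest focal point they do not.

\subsection{Main results and outline of the article}

Throughout, $(M,g)$ is a smooth, four-dimensional, globally hyperbolic spacetime.

\begin{defi}[Regions]
A \emph{region} is a compact set $\Omega=F\cap P$, where $F$ and $P$ are closed, $J^+(F)\subseteq F$, $J^-(P)\subseteq P$, and the following holds.
\begin{enumerate}
\item Either $\partial F$ is a smooth spacelike hypersurface near $\Omega$, or $F=J^+(o_-)$ for an interior point $o_-$ of $P$ which has no null cut point in $\Omega$.
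\item The time dual of (i) holds for $P$, with vertex $o_+$.
\item $\partial F$ and $\partial P$ meet transversally along $\mathcal J:=\partial F\cap\partial P$, which may be empty.
\end{enumerate}
\end{defi}

Examples are slabs between compact spacelike Cauchy hypersurfaces, and causal diamonds with smooth light cones. At points of $\mathcal J$ where one of the two boundaries is null we set $\coth\Theta:=1$.

We call $(x,y)$ a \emph{null pair} if $x\le y$, $x\ne y$ and $x\not\ll y$. A null pair is \emph{regular} if $x$ and $y$ are not conjugate along any null geodesic joining them. There may be several such geodesics.

\begin{thm}[Continuum limit in the absence of caustics]\label{thmA}
If every null pair in a region $\Omega$ is regular, then
\[
 \lim_{\rho\to\infty}\E S_\rho=\frac12\int_\Omega\Scal\,d\vol+\int_{\mathcal J}\coth\Theta\,dA .
\]
\end{thm}

The theorem applies to all sufficiently small regions, and to all regions in spacetimes without null conjugate points. It gives the joint term of \cite{Dow} for diamonds and that of \cite{DLL} for spacelike boundaries.

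The simplest way for a null pair to be irregular is the cusp familiar from gravitational lensing \cite{Per}. Suppose $x$ and $y$ are joined by a single null geodesic, so that the future light cone of $x$ and the past light cone of $y$ touch along it. We call the pair a \emph{simple cusp} if, in a transversal slice, the gap between the cones is $\theta^4+\nu^2$ in suitable coordinates $(\theta,\nu)$; see Definition \ref{def-cusp}. The simple cusps form a five-dimensional submanifold $\mathcal C\subseteq M\times M$.

\begin{thm}[Divergence at cusps]\label{thmB}
Let $\Omega=F\cap P$ be a region with spacelike boundaries in which every null pair is regular or a simple cusp. Assume that $\mathcal C$ meets $\Omega\times\Omega$ and is transverse to the faces and the corner of $F\times P$. Then there is a constant $\Lambda>0$ such that
\[
 \E S_\rho=-(\Lambda+o(1))\,\rho^{3/14}\qquad(\rho\to\infty).
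\]
\end{thm}

The constant $\Lambda$ is the integral of a positive density over $\mathcal C\cap(\Omega\times\Omega)$, so the divergence is not a boundary effect. Every simple cusp lies in a region satisfying these hypotheses, and this yields:

\begin{cor}[The conjecture fails in vacuum]\label{corC}
There is a region in a Ricci-flat globally hyperbolic spacetime for which $\E S_\rho\to-\infty$. The divergence persists under all sufficiently $\mathcal C^\infty$-small perturbations of the metric supported in a given compact set.
\end{cor}

Here is the origin of the exponent. The measure of the set of pairs whose diamond has volume at most $v$ has an expansion in powers of $v$. Regular null pairs produce $v^{1/2}$, $v$ and $v^{3/2}$, and the coefficients in \eqref{action} annihilate exactly these three powers. At a cusp, a diamond of height $\tau$ has volume of order $\tau^{7/2}$ rather than $\tau^4$. This produces the power $v^{9/7}$, which survives, and $\frac32-\frac97=\frac3{14}$. Its coefficient is the finite part of a divergent integral, so we also have to prove that it does not vanish.

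In Section \ref{sec-thin} we study the volumes of thin diamonds without conjugate points. Theorem \ref{thmA} is proved in Section \ref{sec-lim}, and Theorem \ref{thmB} and Corollary \ref{corC} in Section \ref{sec-cusp}. Section \ref{sec-app} gives the corresponding results for the causal set d'Alembertian, and for the smeared action without taking the mean. The sign of the coefficient is determined in Appendix \ref{app}. We do not treat other dimensions, more degenerate caustics, or boundaries with creases.

\subsection{Notation and conventions}

The signature is $(-+++)$, $\Box=\mathrm{tr}\,\nabla^2$, and $\sigma(\xi):=-g(\xi,\xi)$. We write $J(x,y)=J^+(x)\cap J^-(y)$, $V(x,y)=\vol J(x,y)$, $I(x,y)=I^+(x)\cap I^-(y)$ and $a_+=\max(a,0)$. Constants $c,C>0$ may change from line to line. Away from vertices we write $F=\{f_-\ge0\}$ and $P=\{f_+\ge0\}$ with $df_\pm\neq0$.

We use standard causality theory freely \cite{ON,Min}. If $(x_0,y_0)$ is a null pair, then $J(x_0,y_0)$ is the union of the null geodesics from $x_0$ to $y_0$. These meet only at their endpoints, and no two points on one of them are conjugate, except possibly $x_0$ and $y_0$. Causal curves with endpoints close to $x_0$ and $y_0$ are uniformly close to one of these geodesics.

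We also use the following principle.
\begin{itemize}
\item[(S)] Let two domains be, locally, images of a half-space or of a solid light cone under smooth families of diffeomorphisms. Suppose that their intersection stays in a compact set, that their boundaries meet transversally, and that no vertex of one lies on the boundary of the other. Then integrals of smooth functions over the intersection depend smoothly on the parameters.
\end{itemize}
Indeed, near each point the intersection can be straightened to a fixed model, and a partition of unity gives the claim.

\subsection{A short review of the mean action}

A region is causally convex. By the Mecke formula \cite{LP}, $\E N_k$ is the integral of $\rho^2(\rho V)^ke^{-\rho V}/k!$ over the pairs $x\ll y$ in $\Omega$. These are exactly the pairs $x\ll y$ in $F\times P$. Hence, as in \cite{BD,Dow},
\begin{equation}\label{mean}
 \E S_\rho=\frac4{\sqrt6}\bigl(\rho^{1/2}\vol\,\Omega-\rho^{3/2}\,\I_1(\rho)\bigr),\qquad
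 \I_\chi(\rho):=\iint_{F\times P,\ x\ll y}\chi\,K(\rho V),
\end{equation}
where $K(w)=(1-9w+8w^2-\frac43w^3)e^{-w}$. The Mellin transform of $K$ is
\begin{equation}\label{mellin}
 \hat K(s):=\int_0^\infty w^{s-1}K(w)\,dw=\tfrac16\,\Gamma(s)(1-2s)(2-2s)(3-2s).
\end{equation}
On the compact set of pairs $x\le y$ in $\Omega$, the continuous function $V$ vanishes only on the diagonal and at null pairs. All other pairs contribute exponentially small terms. By a partition of unity it therefore suffices to study $\I_\chi$ for smooth cutoffs $\chi$ concentrated near the diagonal, near a regular null pair, or near a simple cusp.

\section{Volumes of thin diamonds}\label{sec-thin}

Fix a local orthonormal frame $(e_a)$. Every future causal vector has the form
\[
 \xi=r(L+\eps^2\uL),\qquad L=\tfrac12(e_0+\omega),\quad \uL=\tfrac12(e_0-\omega),
\]
with $r>0$, $\eps\in[0,1]$ and $\omega\in S^2\subseteq e_0^\perp$. Then $\sigma(\xi)=r^2\eps^2$. We call a function on the future cone \emph{polar smooth} if it is smooth in the base point and in $(r,\eps^2,\omega)$, up to $r=0$ and $\eps=0$. Near a nonzero null vector this is ordinary smoothness. For $u,v\in\R$ and $X\perp e_0,\omega$ put
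\[
 \zeta(u,v,X):=r(uL+\eps^2v\uL+\eps X).
\]
This is the scaling of Penrose's plane wave limit \cite{Pen}.

\begin{lem}[Thin diamonds without conjugate points]\label{lem-thin}
Let $\gamma\colon[0,1]\to M$ be a constant curve, or a future null geodesic on which no two points are conjugate. Let $(x,\xi)$ be close to $(\gamma(0),\dot\gamma(0))$. Denote by $J_\gamma$ the union of the future causal curves from $x$ to $y=\exp_x\xi$ in a fixed small neighborhood of $\gamma$. Then $J_\gamma$ is empty unless $\xi$ is future causal or zero, and in that case:
\begin{enumerate}
\item $J_\gamma\subseteq\{\exp_x\zeta(u,v,X):0\le u,v\le C,\ |X|^2\le uv\}$.
\item $\vol J_\gamma=\frac\pi{24}\sigma(\xi)^2U$, where $U$ is positive and polar smooth.
\item If $\gamma$ is constant, then $U=1+\frac1{30}\Ric(\xi,\xi)-\frac1{180}\Scal\,\sigma(\xi)+r^3U_3$ with $U_3$ polar smooth.
\end{enumerate}
\end{lem}

\begin{proof}
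Both $\exp_x$ and $\exp_y$ provide charts around $\gamma$. By the Gauss lemma, $J_\gamma$ lies in the image of the solid future cone at $x$ and of the solid past cone at $y$. This gives the first assertion.

Pull $g$ back by $\exp_x\circ\,\zeta$, divide by $r^2\eps^2$, and call the result $g_{r,\eps}$. In normal coordinates at $x$, the covector $g(L,\cdot)$ is constant along the line $\R L$ by the Gauss lemma. The function $g(L,L)$ has vanishing differential there, because the line is a geodesic. Thus at the point $\zeta$ we have $g(L,L)=O(\eps^2)$ and $g(L,X)=O(\eps)$. It follows that $g_{r,\eps}$ extends to a family of Lorentzian metrics which is smooth in all parameters, up to $r=0$ and $\eps=0$. It is defined for $u$ near $[0,1]$ and $(v,X)$ in any given bounded set. The vertices are $(0,0,0)$ and $(1,1,0)$, and the coordinates are normal at the first one.

For $r=0$ the metric is flat. For $\eps=0$ it is the plane wave limit along the null geodesic with initial velocity $rL$. In this limit $u$ is affine along geodesics, and $X$ obeys the Jacobi equation of that null geodesic. There are no conjugate points, so the exponential maps at both vertices are diffeomorphisms onto a slab $-\delta<u<1+\delta$. The two solid cones intersect in the closure of
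\[
 \{0<u<1,\ |X|^2/u\le v\le 1-q_u(X)\}.
\]
Here $|X|^2/u+q_u(X)$ is a positive multiple of the index form of the broken Jacobi field which equals $X$ at $u$ and vanishes at both ends. This form is positive definite, uniformly in $u$, so the intersection is compact.

Now take parameters near these limiting values. The set $J_\gamma$ is connected, so it stays in a fixed box in the coordinates $(u,v,X)$, which is (i). It equals the intersection of the two solid cones in that box, because radial geodesics join each point of the intersection to both vertices. Each vertex lies in the interior of the other cone. The two boundaries are transversal: at a point of tangency they would share a generator, whereas the only geodesic between the vertices is timelike.

By (S), the $g_{r,\eps}$-volume of the intersection is smooth in the parameters. It is even in $\eps$, by the symmetry $X\mapsto-X$, hence smooth in $\eps^2$. Multiplying by $r^4\eps^4$ gives (ii). For $\eps>0$, the Taylor coefficients of $U$ in $r$ up to order two are given by the small diamond expansion \cite{Myr,GS}. By continuity they are the same for $\eps=0$. This proves (iii).
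\end{proof}

A regular null pair is joined by only finitely many null geodesics, because their initial velocities form a compact discrete set.

\begin{lem}[Volume near a regular null pair]\label{lem-reg}
Let $(x_0,y_0)$ be a regular null pair, joined by $\gamma_1,\dots,\gamma_k$. Near this pair there are smooth functions $\sigma_1,\dots,\sigma_k$, vanishing at $(x_0,y_0)$, with the following properties.
\begin{enumerate}
\item At $(x_0,y_0)$, $d\sigma_i$ is a positive multiple of $\bigl(g(\dot\gamma_i(0),\cdot),-g(\dot\gamma_i(1),\cdot)\bigr)$.
\item $x\ll y$ if and only if $m:=\max_i\sigma_i>0$.
\item $V=\sum_i(\sigma_i)_+^2+O(m^4)$, and the error vanishes unless at least two of the $\sigma_i$ are positive.
\end{enumerate}
\end{lem}

\begin{proof}
We have $J(x,y)=\bigcup_iJ_{\gamma_i}$. Write $y=\exp_x\xi_i$ with $\xi_i$ near $\dot\gamma_i(0)$, and set $\sigma_i:=(\pi U_i/24)^{1/2}\sigma(\xi_i)$, with $U_i$ extended smoothly across the cone. Then (i) is the first variation formula, (ii) is clear, and $\vol J_{\gamma_i}=(\sigma_i)_+^2$.

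Two of the sets $J_{\gamma_i}$ can overlap only near $x$ or $y$. By Lemma \ref{lem-thin}(i), a point $\exp_x\zeta$ in an overlap near $x$ has $\zeta$ within $C(\sqrt{m|\zeta|}+m)$ of two uniformly distinct null rays. This forces $|\zeta|\le Cm$. The same holds at $y$, so the overlaps have volume $O(m^4)$.
\end{proof}

\section{The continuum limit}\label{sec-lim}

\subsection{The diagonal}

We use the Riesz distributions on Minkowski space \cite[Sec.\ 1.2]{BGP}. For $\mathrm{Re}\,\alpha>4$, $\mathcal R_\alpha$ is the function
\[
 \frac{\sigma^{(\alpha-4)/2}}{\pi\,2^{\alpha-1}\,\Gamma(\alpha/2)\,\Gamma(\alpha/2-1)}
\]
on the future cone $C^+$, extended by zero. The family extends to an entire function of $\alpha$, with $\mathcal R_0=\delta$ and $\mathcal R_{-2}=-\Box\delta$.

\begin{prop}[Contribution of the diagonal]\label{prop-diag}
Let $\Omega$ be a region. If $\chi$ equals one near the diagonal and is supported sufficiently close to it, then
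\[
 \I_\chi(\rho)=\frac{\vol\,\Omega}{\rho}-\frac{\sqrt6}4\Bigl(\frac12\int_\Omega\Scal+\int_{\mathcal J}\coth\Theta\Bigr)\rho^{-3/2}+O(\rho^{-13/8}).
\]
\end{prop}

\begin{proof}
We identify the tangent spaces with Minkowski space by local frames, suppressing a partition of unity in $x$. Let $j=1-\frac16\Ric(\xi,\xi)+O(|\xi|^3)$ be the Jacobian of $\exp_x$. By strong causality and Lemma \ref{lem-thin}, for $0<\mathrm{Re}\,s<\frac12$,
\begin{align*}
 Z(s)&:=\iint_{F\times P,\ x\ll y}\chi V^{-s}=\Bigl(\frac{24}\pi\Bigr)^{s}\int_{C^+}\sigma^{-2s}a_s(\xi)\,d\xi,\\
 a_s(\xi)&:=\int\one_F(x)\,\one_P(\exp_x\xi)\,\chi\,j\,U^{-s}\,d\vol(x).
\end{align*}
By (S) and Lemma \ref{lem-thin}(iii) we have $a_s=b_s+r^3c_s$, where $c_s$ is polar smooth and $b_s\in\mathcal C_c^\infty(\R^4)$. The function $b_s$ is obtained by replacing $jU^{-s}$ with
\begin{equation}\label{poly}
 1-\Bigl(\frac16+\frac s{30}\Bigr)\Ric(\xi,\xi)+\frac s{180}\,\Scal\,\sigma(\xi).
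\end{equation}
Both $b_s$ and $c_s$ are entire in $s$. They and their derivatives grow at most polynomially in vertical strips.

In polar variables, $\sigma^{-2s}d\xi=\frac18r^{3-4s}(\eps^2)^{-2s}(1-\eps^2)^2\,dr\,d(\eps^2)\,d\omega$. Integration by parts in $r$ and $\eps^2$ continues $Z$ meromorphically to $\mathrm{Re}\,s<\frac74$, with polynomial growth. The part coming from $r^3c_s$ has at most simple poles at $\frac12,1,\frac32$, and these are cancelled by the zeros of $\hat K$. The part of $\hat K(s)Z(s)$ coming from $b_s$ equals
\[
 \frac\pi6\Bigl(\frac{24}\pi\Bigr)^s2^{3-4s}\,\Gamma(s)\,\Gamma(2-2s)\,\Gamma(4-2s)\,\mathcal R_{4-4s}(b_s).
\]
Its only poles in $0<\mathrm{Re}\,s<\frac74$ are at $1$ and $\frac32$, with residues $-b_1(0)$ and $-\frac{\sqrt6}4\Box b_{3/2}(0)$. By Mellin inversion, $\I_\chi=\frac1{2\pi i}\int\hat K(s)Z(s)\rho^{-s}ds$ along $\mathrm{Re}\,s=\frac14$. Since $\hat K$ decays exponentially, we may move the contour to $\mathrm{Re}\,s=\frac{13}8$, which gives
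\[
 \I_\chi=b_1(0)\,\rho^{-1}+\frac{\sqrt6}4\,\Box b_{3/2}(0)\,\rho^{-3/2}+O(\rho^{-13/8}).
\]

Clearly $b_1(0)=\vol\,\Omega$. We have $\Box_\xi\Ric(\xi,\xi)=2\,\Scal$ and $\Box_\xi\sigma=-8$. So for $s=\frac32$ the d'Alembertian of \eqref{poly} is $-(\frac{13}{30}+\frac1{15})\Scal=-\frac12\Scal$. Next, $\Box_\xi\psi(\exp_x\xi)|_{\xi=0}=\Box\psi(x)$ for smooth $\psi$. Near $\mathcal J$, transversality allows us to approximate $\one_P$ by smooth functions of $f_+$. Elsewhere one of $\one_F,\one_P$ is locally constant. Therefore
\[
 \Box b_{3/2}(0)+\frac12\int_\Omega\Scal=\int\one_F\,\Box\one_P=-\int\delta(f_-)\,\delta(f_+)\,g(\nabla f_-,\nabla f_+)\,d\vol .
\]
By the coarea formula the last integral is
\[
 \int_{\mathcal J}\frac{g(\nabla f_-,\nabla f_+)\,dA}{\sqrt{g(\nabla f_-,\nabla f_+)^2-\sigma(\nabla f_-)\,\sigma(\nabla f_+)}}=\int_{\mathcal J}\coth\Theta\,dA .\qedhere
\]
\end{proof}

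\subsection{Regular null pairs}

Several null geodesics and both boundaries can be involved at one null pair, and they need not be in general position. The next lemma shows that independence of any three of them is enough.

\begin{lem}[Cancellation at corners]\label{lem-corner}
Let $\chi\in\mathcal C_c^\infty(\R^d)$. Let $\sigma_1,\dots,\sigma_k,f_1,\dots,f_l$ be smooth functions such that any three or fewer of them have linearly independent differentials on $\mathrm{supp}\,\chi$. Then
\[
 \int_{\{f_j\ge0\ \forall j,\ \max\sigma_i>0\}}\chi\,K\Bigl(\rho\sum_i(\sigma_i)_+^2\Bigr)=o(\rho^{-3/2}).
\]
The integral is also bounded by $C\rho^{-3/2}$. The constant $C$ depends only on the size of the support, on bounds for finitely many derivatives, and on a lower bound for the independence.
\end{lem}

\begin{proof}
For $t\in\R^k$ let $A(t)$ be the integral of $\chi$ over $\{f_j\ge0,\ \sigma_i\le t_i\}$. By an \emph{integral of depth $n$} we mean the integral of a smooth function over the set where $n$ of these constraints are equalities and the others are imposed as inequalities.

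If $n\le1$, the remaining constraints are pairwise transversal on this set. The transport formula then expresses each $t$-derivative of an integral of depth $n$ as a sum of integrals of depth at most $n+1$. If $n\le2$, each remaining constraint has nonzero differential on the set. Locally we can then choose one coordinate direction transversal to all of them. Integration in that direction runs over an interval whose endpoints are a maximum and a minimum of smooth functions. Hence integrals of depth at most two are Lipschitz in $t$ and have one-sided directional derivatives.

Thus $A\in\mathcal C^2$, and its second derivatives are Lipschitz and directionally differentiable. As $\eps\searrow0$,
\[
 A(\eps u)-A(0)=\eps A_1(u)+\eps^2A_2(u)+\eps^3A_3(u)+o(\eps^3).
\]
Here $A_n$ is positively homogeneous of degree $n$, and the last two terms are bounded by $C\eps^3|u|^3$.

Let $\psi(u):=(-1)^k\partial_1\cdots\partial_k[K(|u|^2)]=(-2)^ku_1\cdots u_kK^{(k)}(|u|^2)$ and $\eps:=\rho^{-1/2}$. Then
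\[
 K\Bigl(\rho\sum_i(\sigma_i)_+^2\Bigr)=\int_{(0,\infty)^k}\psi(u)\prod_i\one_{\{\sigma_i\le\eps u_i\}}\,du .
\]
So the integral in the statement equals $\int\psi(u)\,(A(\eps u)-A(0))\,du$. In $\int\psi A_n\,du$ the radial factor is $\frac12\int_0^\infty w^{n/2+k-1}K^{(k)}(w)\,dw$. This is a multiple of $\hat K(n/2)$, which vanishes for $n=1,2,3$. Dominated convergence finishes the proof.
\end{proof}

\begin{prop}[Regular null pairs do not contribute]\label{prop-reg}
If $\chi$ is supported sufficiently close to a regular null pair $(x_0,y_0)$ in a region, then $\I_\chi(\rho)=o(\rho^{-3/2})$.
\end{prop}

\begin{proof}
First assume that neither $x_0$ nor $y_0$ is a vertex $o_\pm$. Consider the $\sigma_i$ of Lemma \ref{lem-reg}, together with those of $f_-(x)$, $f_+(y)$ which vanish at $(x_0,y_0)$. We check that any three have independent differentials.

Distinct geodesics have distinct null directions at either endpoint, and any three distinct null directions are linearly independent. This handles all subsets containing at most one of $f_\pm$: look at the components at the endpoint on which that function does not depend. A linear relation between $d\sigma_i$, $df_-$ and $df_+$ would make $\gamma_i$ tangent to $\partial F$ at $x_0$ and to $\partial P$ at $y_0$. Then $\gamma_i$ would be a generator of both cones, contradicting their transversality.

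Replacing $V$ by $\sum(\sigma_i)_+^2$ changes the integrand by at most $C\rho m^4e^{-c\rho m^2}$, and only where two of the $\sigma_i$ are positive. The part of that set with $m\le t$ has measure $O(t^2)$. So the total error is $O(\rho^{-2})$, and Lemma \ref{lem-corner} gives the claim.

Now let $x_0=o_-$. Then $k=1$, since $o_-$ has no null cut point in $\Omega$, and $y_0\in\partial F$ is not a vertex. If $y_0\in\partial P$, then $d_y\sigma_1$ and $df_+$ are independent by transversality at the joint. We apply Lemma \ref{lem-corner} in the variable $y$ and integrate over $x\in F$ by dominated convergence. The case $y_0=o_+$ is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Insert Propositions \ref{prop-diag} and \ref{prop-reg} into \eqref{mean}.
\end{proof}

\section{Cusps}\label{sec-cusp}

\subsection{A normal form}

Let $(x_0,y_0)$ be a null pair joined by exactly one null geodesic $\gamma$. Choose coordinates $(u,v,X)\in\R\times\R\times\R^2$ around $\gamma$ such that $\gamma(u)=(u,0,0)$ for $u\in[0,1]$ and $\partial_v$ is future causal. An interior point of $\gamma$ forms a regular null pair with each endpoint. Hence near any compact interior subsegment, and for $(x,y)$ near $(x_0,y_0)$,
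\[
 J^+(x)=\{v\ge h^+(x;u,X)\},\qquad J^-(y)=\{v\le h^-(y;u,X)\}
\]
with smooth functions $h^\pm$. Put $\Phi_u:=h^--h^+$ and $\Phi(X;x,y):=\Phi_{1/2}$.

Every causal curve from $x$ to $y$ crosses $\{u=\frac12\}$ near $\gamma(\frac12)$. So, with $X$ ranging over a small closed disc,
\begin{equation}\label{maxphi}
 x\le y\iff\max_X\Phi(X;x,y)\ge0 .
\end{equation}
For a null pair the maximum is zero, and the maximum points correspond to the null geodesics from $x$ to $y$. The Hessian of $\Phi$ at such a point is the negative of the index form on broken Jacobi fields, up to a positive factor. It is degenerate exactly when $x$ and $y$ are conjugate along that geodesic.

The graphs of $h^\pm$ are null and the slices $\{u=\mathrm{const}\}$ are transversal to $\gamma$. Therefore $h^+$ and $h^-$ solve the same equation $\partial_uh+\mathcal H(u,X,h,\nabla_Xh)=0$. Subtracting, we find that $\Phi_u$ solves a linear homogeneous transport equation with smooth coefficients. Thus
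\begin{equation}\label{transport}
 \Phi_u\circ\psi_u=E_u\,\Phi,
\end{equation}
with local diffeomorphisms $\psi_u$ and positive functions $E_u$ which are smooth in all variables.

\begin{defi}[Simple cusp]\label{def-cusp}
The pair $(x_0,y_0)$ is a \emph{simple cusp} if $\Phi(X;x_0,y_0)=-\theta^4-\nu^2$ in suitable local coordinates $X=(\theta,\nu)$.
\end{defi}

This is a statement about the order of contact of two hypersurfaces. By \eqref{transport} it does not depend on the slice.

\begin{lem}[Normal form at a simple cusp]\label{lem-normal}
Near a simple cusp there are coordinates $(p,q)\in\R^3\times\R^5$ on $M\times M$, and coordinates $X=(\theta,\nu)$ depending smoothly on $(x,y)$, such that
\[
 \Phi=\phi_p(\theta)-\nu^2,\qquad \phi_p(\theta):=p_0+p_1\theta+p_2\theta^2-\theta^4 .
\]
The $dp_i$ remain independent when $x$ or $y$ is frozen. The pairs with $p=0$ are simple cusps, and all other nearby null pairs are regular.
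\end{lem}

\begin{proof}
The family $\phi_p-\nu^2$ is a versal unfolding of $-\theta^4-\nu^2$ \cite{AGV}. This gives the normal form, with smooth functions $p_i(x,y)$.

The level sets of $y\mapsto h^-(y;\frac12,X)$ are the future light cones of the points on the $v$-line through $(\frac12,0,X)$. So $\ell(X):=d_y\Phi$ is a nonzero null covector, dual to the null geodesic from that line to $y$. Its direction depends diffeomorphically on $X$, because $\gamma(\frac12)$ and $y_0$ are not conjugate.

At the cusp, along $\nu=0$, we have $\ell=d_yp_0+\theta\,d_yp_1+\theta^2d_yp_2+O(\theta^3)$. Differentiating $g(\ell,\ell)=0$ in $\theta$ gives $g(\ell,\ell')=0$ and $g(\ell,\ell'')=-g(\ell',\ell')<0$. Hence $\ell,\ell',\ell''$ are independent, and so are the $d_yp_i$. The same argument applies to $x$.

Finally, if $\max\phi_p=0$ is attained at a degenerate critical point, then that point is a fourfold root. The roots sum to zero, so $p=0$.
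\end{proof}

\subsection{Volumes of diamonds at a cusp}

Set
\[
 W(p):=\int_\R\phi_p(\theta)_+^{3/2}\,d\theta,\qquad \delta_Rp:=(R^4p_0,R^3p_1,R^2p_2),
\]
and $V_R(p,q):=R^{-7}V(\delta_Rp,q)$. Then $W\circ\delta_R=R^7W$, and $V_R>0$ if and only if $W>0$. At a point $\bar p\ne0$ of $\partial\{W>0\}$, the quartic attains its maximum $0$ at one or two nondegenerate points. For $p$ near $\bar p$ we denote the corresponding local maxima by $\theta_i(p)$ and their values by $\sigma_i(p)$. The differentials $d\sigma_i=dp_0+\theta_i\,dp_1+\theta_i^2\,dp_2$ are independent.

\begin{prop}[Volume of a diamond at a cusp]\label{prop-vol}
Let $p$ range over a compact subset of $\R^3\setminus\{0\}$, and let $q$ and $R>0$ be small. All constants below are independent of $q$ and $R$.
\begin{enumerate}
\item $V_R\ge cW$, and $V_R(p,q)\to\kappa(q)W(p)$ as $R\to0$, where $c\le\kappa\le C$.
\item For $p$ near a point $\bar p$ as above and $m:=\max_i\sigma_i>0$,
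\[
 V_R=\sum_i\alpha_i\,(\sigma_i)_+^2+O(m^4|\log m|),
\]
where $\alpha_i\ge c$ and each $p$-derivative of $\alpha_i$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Take a partition of unity along $\gamma$ with three members: one supported very close to $x_0$, one very close to $y_0$, and one in the middle. It splits $V$ into three nonnegative parts.

\emph{Step 1: the middle part.} Integrate in $v$ and use \eqref{transport}. The middle part becomes $\int\Phi_+\,\mu\,dX$ with $\mu$ smooth and positive. After rescaling it equals
\[
 \int(\phi_p(\theta)-\nu^2)_+\,\mu(R\theta,R^2\nu;\delta_Rp,q)\,d\theta\,d\nu .
\]
This satisfies (i). By the Morse lemma with parameters it satisfies (ii) without error term.

It remains to prove the following for the end parts. They converge to bounded multiples of $W$, and they satisfy (ii) with coefficients $\alpha_i\ge-C|\sigma_i|$. By time duality we consider only the part near $y$. The difficulty is that the cone of $x$ is singular there.

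\emph{Step 2: slicing the end.} Write points of $J^-(y)$ near $y$ as
\[
 z=\exp_y(-\lambda(e_0+\beta)),\qquad 0\le\lambda\le\lambda_0,\quad|\beta|\le1 .
\]
The volume element, including the cutoff, is $\lambda^3d\lambda\,d\beta$ times a smooth function. Define a smooth function $Q$ by
\[
 \Phi(X;x,z)=\Phi(X;x,y)-\lambda Q(X,\beta,\lambda).
\]
Then $Q\ge0$, since $z\le y$. Let $\beta(X)\in S^2$ be the direction of $\ell(X)$. Then $Q=0$ for $\beta=\beta(X)$, since $z$ then lies on the null geodesic from the line over $X$ to $y$. At $\lambda=0$, $Q$ is a positive multiple of $1-\beta\cdot\beta(X)$.

Use coordinates $(X',w)$ defined by $\beta=(1-w)\beta(X')$. For small $\lambda_0$ we get
\begin{equation}\label{Q}
 Q\asymp w+|X'-X|^2,
\end{equation}
and $Q\ge c$ outside the domain of these coordinates. By \eqref{maxphi}, the slice of $J(x,y)$ at $\lambda$ is
\[
 D_\lambda=\{\beta:\ \lambda Q(X,\beta,\lambda)\le\Phi(X;x,y)\text{ for some }X\}.
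\]
From now on $(x,y)$ has coordinates $(\delta_Rp,q)$, so that $\Phi(R\theta,R^2\nu)=R^4(\phi_p(\theta)-\nu^2)$. We write $|D_\lambda|$ for the measure of the slice with respect to the smooth density.

\emph{Step 3: the limit.} For $\lambda\ge CR^4$, \eqref{Q} confines $D_\lambda$ to a box with sides of order
\[
 R+R^2/\sqrt\lambda,\qquad R^2/\sqrt\lambda,\qquad R^4/\lambda .
\]
So $R^{-7}\lambda^3|D_\lambda|\le C\lambda$. The range $\lambda\le CR^4$ has volume $O(R^{16})$.

Fix $\lambda>0$ and substitute $X'=(R\theta',R^2\nu')$, $w=R^4w'$ and $X=X'-R^2Y$. Let $R\to0$ and minimize over $Y$. The rescaled slice converges to
\[
 \{w'\ge0,\ c_1w'+c_2\nu'^2\le\phi_p(\theta')\},
\]
with $c_1,c_2>0$ depending only on $\lambda$ and $q$. Its measure is a multiple of $W(p)$. Dominated convergence in $\lambda$ gives the limit, and (i) follows.

\emph{Step 4: one local maximum.} Let $p$ be near $\bar p$. Then $D_\lambda=\bigcup_iD_{\lambda,i}$, according to which maximum $X_i=(R\theta_i,0)$ the point $X$ is close to. Suppose $\sigma:=\sigma_i>0$ and put
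\[
 \eps_1:=\sqrt\sigma,\qquad\eps_2:=R^2\sqrt{\sigma/\lambda}.
\]
We consider $\lambda\ge CR^4\sigma$, so that $\eps_2$ is small. Substitute
\[
 X=X_i+(R\eps_1a,\,R^2\eps_1b),\qquad X'=X+\eps_2Y,\qquad w=\eps_2^2w' .
\]
The inequality $\lambda Q\le\Phi$ becomes
\[
 G:=\eps_2^{-2}Q+\eps_1^{-2}\bigl(\sigma_i-\phi_p(\theta_i+\eps_1a)\bigr)+b^2\le1,
\]
and it confines $(a,b,Y,w')$ to a bounded set. Regard $\eps_1,\eps_2$ as independent parameters. Then $G$ is smooth up to $\eps_1=\eps_2=0$. There it is a positive multiple of $w'$ plus a positive definite quadratic form in $(a,b,Y)$. Moreover, $G$ is unchanged when the signs of $\eps_1,\eps_2,a,b,Y$ are all reversed.

Define $\varphi\in[0,\frac\pi2]$ by $\tan\varphi=\sqrt\lambda/R$, and set $\eps_3:=\eps_2\cos\varphi+R\eps_1\sin\varphi=\eps_2/\cos\varphi$. Then
\[
 X'-X_i=(\eps_3Z_1,\eps_2Z_2),\qquad Z:=(Y_1\cos\varphi+a\sin\varphi,\ Y_2+\sqrt\lambda\,b).
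\]
The linear map $(a,b,Y)\mapsto Z$ is surjective for all $\varphi\in[0,\frac\pi2]$ and $\lambda\in[0,\lambda_0]$. Minimizing $G$ over its fibres therefore gives a smooth function of $(Z,w')$ and of the parameters. The set $D_{\lambda,i}$ corresponds to the part of $\{w'\ge0\}$ where this function is at most one. By (S),
\[
 R^{-7}\lambda^3|D_{\lambda,i}|=R^{-7}\lambda^3\eps_2^3\eps_3\,\mathcal A=\sigma^2\lambda\sqrt{R^2+\lambda}\;\mathcal A .
\]
Here $\mathcal A\ge0$ is a smooth function of $(\eps_1,\eps_2,\varphi,\sqrt\lambda,R,p,q)$ on a compact set, and it is even in the pair $(\eps_1,\eps_2)$.

Taylor's formula now gives
\[
 \mathcal A=\mathcal A_0+\sigma\mathcal A_1+O\bigl(\sigma^2(1+R^8/\lambda^2)\bigr).
\]
The function $\mathcal A_0\ge0$ and its $p$-derivatives are bounded. The function $\mathcal A_1$ and its $p$-derivatives are $O(1+R^4/\lambda)$. Put
\[
 \alpha_i:=\int_0^{\lambda_0}\lambda\sqrt{R^2+\lambda}\,(\mathcal A_0+\sigma_i\mathcal A_1)\,d\lambda .
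\]
This coefficient has the required bounds. The Taylor remainder integrates to $O(\sigma^4|\log\sigma|)$. The range $\lambda\le CR^4\sigma$ contributes $O(\sigma^4)$, both to the rescaled volume and to $\alpha_i\sigma^2$.

\emph{Step 5: overlaps.} If there are two maxima, then $|X_1-X_2|\asymp R$. By \eqref{Q}, the sets $D_{\lambda,1}$ and $D_{\lambda,2}$ can meet only if $R^2\sqrt{m/\lambda}\ge cR$, that is, if $\lambda\le CR^2m$. By Step 4, this range of $\lambda$ contributes $O(m^4)$ to $V_R$. This proves (ii).
\end{proof}

\subsection{Divergence of the action}

Fix a nonnegative $\chi_0\in\mathcal C_c^\infty(\R^3\setminus\{0\})$ with $\int_0^\infty\chi_0(\delta_Rp)\,dR/R=1$ for all $p\ne0$. For $0<\mathrm{Re}\,s<\frac12$ let
\[
 Z_0(s):=\int_{\{W>0\}}\chi_0\,W^{-s}\,dp .
\]
Proposition \ref{prop-sign} shows that $Z_0$ continues meromorphically and that $Z_0(\frac97)>0$.

\begin{prop}[Contribution of a cusp]\label{prop-cusp}
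Under the hypotheses of Theorem \ref{thmB}, let $\chi$ be supported sufficiently close to a simple cusp in $\Omega$. Then
\[
 \lim_{\rho\to\infty}\rho^{9/7}\,\I_\chi(\rho)=\tfrac17\,\hat K(\tfrac97)\,Z_0(\tfrac97)\int_{\mathcal C\cap(F\times P)}\tilde\chi(0,q)\,\kappa(q)^{-9/7}\,dq,
\]
where $\tilde\chi\,dp\,dq=\chi\,d\vol\otimes d\vol$.
\end{prop}

\begin{proof}
By transversality we may include among the coordinates $q$ those of $f_-(x)$, $f_+(y)$ which vanish at the cusp. The condition $(x,y)\in F\times P$ then restricts only $q$. Insert $1=\int\chi_0(\delta_{1/R}p)\,dR/R$ and rescale $p$. The Jacobian of $\delta_R$ is $R^9$, so
\begin{align*}
 \I_\chi(\rho)&=\int dq\int_0^\infty R^8\,\mathcal G(R,q,\rho R^7)\,dR,\\
 \mathcal G(R,q,\mu)&:=\int_{\{W>0\}}\chi_0(p)\,\tilde\chi(\delta_Rp,q)\,K(\mu V_R)\,dp .
\end{align*}
Only small $R$ occur.

We claim that $|\mathcal G|\le C(1+\mu)^{-7/5}$, uniformly in $R$ and $q$. Away from $\partial\{W>0\}$ the integrand decays exponentially, by Proposition \ref{prop-vol}(i). Near a point of $\partial\{W>0\}$ we use Proposition \ref{prop-vol}(ii). Dropping its error term changes the integrand by at most $C\mu m^4|\log m|e^{-c\mu m^2}$. This integrates to $O(\mu^{-3/2}\log\mu)$ for $\mu\ge2$. What remains is $O(\mu^{-3/2})$, by Lemma \ref{lem-corner} applied to the functions $\sqrt{\alpha_i}\,\sigma_i$. This proves the claim.

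Substituting $\mu=\rho R^7$ gives
\[
 \rho^{9/7}\,\I_\chi(\rho)=\frac17\int dq\int_0^\infty\mu^{2/7}\,\mathcal G\bigl((\mu/\rho)^{1/7},q,\mu\bigr)\,d\mu .
\]
Since $\frac27-\frac75<-1$, we may pass to the limit under the integral. By Proposition \ref{prop-vol}(i), $\mathcal G$ converges to $\tilde\chi(0,q)\,\mathcal G_0(\kappa(q)\mu)$, where
\[
 \mathcal G_0(\mu):=\int_{\{W>0\}}\chi_0\,K(\mu W)\,dp .
\]
The function $\mathcal G_0$ obeys the same decay bound. So its Mellin transform is holomorphic for $0<\mathrm{Re}\,s<\frac75$. It equals $\hat K(s)Z_0(s)$ for $\mathrm{Re}\,s<\frac12$, and hence also at $s=\frac97$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The set of simple cusps in $\Omega$ is compact, because it is the set of irregular null pairs. Cover it by cutoffs as in Proposition \ref{prop-cusp}. By Propositions \ref{prop-diag} and \ref{prop-reg}, all other pairs give a bounded contribution to \eqref{mean}, once the volume term is included. By \eqref{mellin}, $\hat K(\frac97)=\frac{22}{343}\Gamma(\frac97)>0$. By transversality, $\mathcal C\cap(F\times P)$ has nonempty interior in $\mathcal C$. Hence the cusps contribute $(c+o(1))\rho^{-9/7}$ to $\I_1$ with $c>0$, and \eqref{mean} gives the theorem.
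\end{proof}

\subsection{A vacuum example}

\begin{lem}[Regions around a cusp]\label{lem-region}
Let $(x_0,y_0)$ be a simple cusp, joined by $\gamma$. Every neighborhood of $\gamma$ contains a causally convex open set, and in that spacetime a region containing $\gamma$, for which the hypotheses of Theorem \ref{thmB} hold.
\end{lem}

\begin{proof}
As $x'\ll x_0$ and $y'\gg y_0$ approach $x_0$ and $y_0$, the diamond $J(x',y')$ shrinks to $\gamma$. A limit of irregular null pairs in these diamonds is a conjugate pair on $\gamma$, hence equals $(x_0,y_0)$. By Lemma \ref{lem-normal} we can therefore fix $x',y'$ such that all irregular null pairs in $J(x',y')$ are simple cusps.

The spacetimes $I^+(x')$ and $I^-(y')$ are globally hyperbolic. Choose Cauchy temporal functions $t_-$ and $t_+$ on them \cite{BS}. In $I(x',y')$ let $F=\{t_-\ge c_-\}$ and $P=\{t_+\le c_+\}$, where $c_-<t_-(x_0)$ and $c_+>t_+(y_0)$. Then $F\cap P$ is the intersection of the compact sets $\{t_-\ge c_-\}\cap J^-(y')$ and $\{t_+\le c_+\}\cap J^+(x')$. By Sard's theorem, the transversality conditions at the joint and along $\mathcal C$ hold for almost all $(c_-,c_+)$.
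\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Write $z=X_1+iX_2$. On a thin tube $\{|X|<\delta\}\subseteq\R^4$ consider the pp-wave
\[
 g=-2\,du\,dv-2H\,du^2+dX_1^2+dX_2^2,\qquad H=\mathrm{Re}\bigl(\tfrac12z^2-z^4\bigr).
\]
It is Ricci-flat because $H$ is harmonic, and $u+v$ is a temporal function. Along a future causal curve, $u$ is nondecreasing and $v$ increases by at least
\[
 \mathcal S[X]=\int\Bigl(\tfrac12\bigl(|\dot X|^2-X_1^2+X_2^2\bigr)+\mathrm{Re}\,z^4\Bigr)du .
\]
Equality holds for null curves parametrized by $u$.

Let $X$ be a path on $[0,\pi]$ which vanishes at both ends and satisfies $|X|\le\delta$. Split $X=(\theta\sin u,0)+X^\perp$ orthogonally in $L^2$. The quadratic part of $\mathcal S$ is comparable to $\|X^\perp\|^2$, where the norm is that of $H^1$. The quartic part is $\frac{3\pi}8\theta^4+O(|\theta|^3\|X^\perp\|+\delta^2\|X^\perp\|^2)$. So for small $\delta$,
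\begin{equation}\label{coercive}
 \mathcal S[X]\asymp\theta^4+\|X^\perp\|^2 .
\end{equation}
Thus $\gamma(u)=(u,0,0)$ is the only causal curve in the closed tube from $x_0=\gamma(0)$ to $y_0=\gamma(\pi)$.

Causal curves with nearby endpoints have bounded $\int|\dot X|^2du$. By lower semicontinuity of $\mathcal S$ they stay close to $\gamma$. Hence $M:=I(x',y')$ is relatively compact in the tube when $x'\ll x_0$ and $y'\gg y_0$ are close to $x_0$ and $y_0$. Since there is a temporal function, $M$ is globally hyperbolic.

On the slice $u=\frac\pi2$, $-\Phi(X)$ is the least action of a path from $0$ to $0$ through $X$. By \eqref{coercive} and the test path $X\sin u$, we have $-\Phi\asymp X_1^4+X_2^2$. By the splitting lemma, $(x_0,y_0)$ is a simple cusp. Lemma \ref{lem-region} and Theorem \ref{thmB} give the divergence.

Finally, perturb the metric slightly on a compact set. Global hyperbolicity and the conditions on the boundaries persist. By compactness, irregular null pairs can occur only near the old cusps. There $\Phi$ changes little in $\mathcal C^\infty$. After eliminating $\nu$, its fourth derivative in $\theta$ stays negative, so every degenerate maximum is still a simple cusp. The manifold $\mathcal C$ is cut out transversally, so it moves only slightly in $\mathcal C^1$. Thus the hypotheses of Theorem \ref{thmB} remain valid.
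\end{proof}

The boost $(u,v)\mapsto(\eps u,v/\eps)$ replaces $H$ by $\eps^2H$. So the wave in this example can be arbitrarily weak, if it acts for long enough.

\section{The d'Alembertian and the smeared action}\label{sec-app}

The action comes from a discrete wave operator \cite{Sor,BD}. For $y\in M$, let $\mathcal L_k$ be the set of sample points $x\le y$ with exactly $k$ sample points strictly between $x$ and $y$. Set
\[
 B_\rho f(y):=\frac{4\rho^{1/2}}{\sqrt6}\Bigl(-f(y)+\Bigl[\sum_{\mathcal L_0}-9\sum_{\mathcal L_1}+16\sum_{\mathcal L_2}-8\sum_{\mathcal L_3}\Bigr]f(x)\Bigr).
\]

\begin{cor}[The mean d'Alembertian]
Let $f\in\mathcal C_c^\infty(M)$ and $y\in M$. Consider the null pairs $(x,y)$ with $x\in\mathrm{supp}\,f$.
\begin{enumerate}
\item If they are all regular, then $\E B_\rho f(y)\to\Box f(y)-\frac12\Scal(y)f(y)$.
\item Suppose that each of them is regular or a simple cusp, that $f\ge0$, and that $f(x)>0$ for at least one simple cusp $(x,y)$. Then $\E B_\rho f(y)=(\Lambda+o(1))\rho^{3/14}$ for some $\Lambda>0$.
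\end{enumerate}
\end{cor}

\begin{proof}
The mean is $\frac4{\sqrt6}\bigl(-\rho^{1/2}f(y)+\rho^{3/2}\int_{I^-(y)}K(\rho V)f\bigr)$. Repeat the proofs of Propositions \ref{prop-diag}, \ref{prop-reg} and \ref{prop-cusp} with $y$ frozen and without boundaries. At the diagonal, $b_s$ is now $f(\exp_y\xi)$ times \eqref{poly} near $\xi=0$, so $\Box b_{3/2}(0)=\Box f-\frac12\Scal\,f$. Any three of the $d_x\sigma_i$ are independent. So are the $d_xp_i$, by Lemma \ref{lem-normal}.
\end{proof}

To damp fluctuations one uses a smeared action with an intermediate density $\rho'<\rho$ \cite{Sor,BD}. It can be described as follows. Keep each sample point independently with probability $\rho'/\rho$, evaluate $S_{\rho'}$ on the thinned sample, and average over the thinning. The result $S_{\rho,\rho'}$ depends only on the order of the original sample, and $\E S_{\rho,\rho'}=\E S_{\rho'}$.

\begin{cor}[Behavior of a single sample]
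Let $\rho'\to\infty$ and $\rho'^5/\rho\to0$. Under the hypotheses of Theorem \ref{thmA}, $S_{\rho,\rho'}$ converges in $L^2$ to the limit stated there. Under those of Theorem \ref{thmB}, $\rho'^{-3/14}S_{\rho,\rho'}\to-\Lambda$ in $L^2$.
\end{cor}

\begin{proof}
Let $N'$ be the size of the thinned sample. Adding one point to it changes $S_{\rho'}$ by at most $C\rho'^{-1/2}(N'+1)^2$. A point added to the full sample survives the thinning with probability $\rho'/\rho$. The Poincar\'e inequality for Poisson processes \cite[Ch.\ 18]{LP} therefore gives
\[
 \mathrm{Var}\,S_{\rho,\rho'}\le C\rho\,(\rho'/\rho)^2\,\rho'^{-1}\,\E(N'+1)^4\le C\rho'^5/\rho .\qedhere
\]
\end{proof}

\begin{rem}[Modified actions]
Consider an action with other coefficients, or with finitely many further layers, whose kernel still satisfies $\hat K(\frac12)=\hat K(1)=\hat K(\frac32)=0$. Proposition \ref{prop-cusp} applies to it unchanged. It shows that cusps cause a divergence unless also $\hat K(\frac97)=0$, which requires at least five layers. We leave open whether this extra condition restores the continuum limit.
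\end{rem}

\appendix
\section{Appendix: the sign of the cusp constant}\label{app}

\begin{prop}[Positivity of the finite part]\label{prop-sign}
The function $Z_0$ continues meromorphically to $\mathrm{Re}\,s<\frac32$. It is regular at $\frac97$, and $Z_0(\frac97)>0$.
\end{prop}

\begin{proof}
\emph{Step 1: coordinates.} Factor
\[
 \phi_p(\theta)=-\bigl((\theta-\tfrac m2)^2-A\bigr)\bigl((\theta+\tfrac m2)^2-B\bigr).
\]
Then $p_2=\frac{m^2}2+A+B$, $p_1=m(A-B)$ and $p_0=-(\frac{m^2}4-A)(\frac{m^2}4-B)$, so
\[
 dp=\bigl((m^2-A-B)^2-4AB\bigr)\,dm\,dA\,dB .
\]
Up to a null set, $\{W>0\}$ is parametrized bijectively by two domains, corresponding to two and four real roots:
\[
 \text{(I)}\ \ A>0>B,\qquad\qquad\text{(II)}\ \ A>B>0,\ \ \sqrt A+\sqrt B<|m| .
\]
Let $\langle\cdot\rangle$ denote the average over $u\in[-1,1]$ with density $\frac8{3\pi}(1-u^2)^{3/2}$. Thus $\langle u^2\rangle=\frac16$ and $\langle u^4\rangle=\frac1{16}$. We have
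\[
 \tfrac8{3\pi}W=A^2\bigl\langle((m+\sqrt A\,u)^2-B)^{3/2}\bigr\rangle+B^2\bigl\langle((m+\sqrt B\,u)^2-A)^{3/2}\bigr\rangle,
\]
where the second term is present only in (II).

By symmetry take $m>0$. In (I) put
\[
 (m,A,B)=\bigl(R\xi,\ 4R^2y,\ -R^2(1-\xi^2)\bigr),\qquad\xi\in(0,1),\ y>0 .
\]
In (II) put
\[
 (m,\sqrt A,\sqrt B)=R\bigl(1,\ \tfrac12\sqrt h\,(1+t),\ \tfrac12\sqrt h\,(1-t)\bigr),\qquad h,t\in(0,1),
\]
and abbreviate $T=t^2$, $D=1+6T+T^2$.

Integration over $R$ produces the smooth weight $\int R^{8-7s}\chi_0(\delta_Rp)\,dR$. It is entire in $s$ and equals one at $s=\frac97$. The function $W$ degenerates only at $y=0$ and at $h=0$. There it is $y^2$, respectively $h^2$, times a smooth positive function. Hence $Z_0$ continues meromorphically, with poles only at multiples of $\frac12$. Its value at $\frac97$ is given by Hadamard finite parts:
\[
 Z_0(\tfrac97)=2\bigl(\tfrac8{3\pi}\bigr)^{9/7}(Z_{\rm I}+Z_{\rm II}),
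\]
\begin{align*}
 Z_{\rm I}&=2\cdot4^{-11/7}\int_0^1\fp\int_0^\infty\bigl(1+8(1-2\xi^2)y+16y^2\bigr)\,y^{-18/7}f^{-9/7}\,dy\,d\xi,\\
 Z_{\rm II}&=\int_0^1\frac{1-T}4\Bigl(\frac8D\Bigr)^{9/7}\fp\int_0^1(1-h)(1-Th)\,h^{-11/7}k^{-9/7}\,dh\,dt .
\end{align*}
Here
\[
 f:=\bigl\langle(1+4\xi\sqrt y\,u+4yu^2)^{3/2}\bigr\rangle,\qquad k:=\frac{8W}{3\pi(A^2+B^2)}\Big|_{R=1}.
\]

A finite part can only decrease when we subtract a nonnegative \emph{integrable} function from the integrand. So we need lower bounds for $f^{-9/7}$ and $k^{-9/7}$ which are exact up to $O(y^2)$ and $O(h)$, respectively. We use the convexity inequality $(1+e)^{-9/7}\ge1-\frac97e$, and the numbers
\[
 J_n:=\fp\int_0^1Y^{n-11/7}(1-Y)\,dY=\frac{49}{(7n-4)(7n+3)} .
\]

\emph{Step 2: $Z_{\rm I}>6$.} For $w\ge0$ and $0\le\xi\le1$,
\[
 \tfrac12\sum_\pm(1\pm2\xi w+w^2)^{3/2}\le(1+w^2)^{3/2}+\tfrac32\xi^2w^2 .
\]
Indeed, the left side is convex in $\xi^2$ by the binomial series, and equality holds at $\xi=0$. At $\xi=1$ the left side is $1+3w^2$ for $w\le1$ and $w^3+3w$ for $w\ge1$. In both cases the bound follows from $(1+w^2)^{3/2}\ge\max(1+\frac32w^2,\,w^3+\frac32w)$.

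Taking $w=2\sqrt y\,|u|$ gives $f\le\langle(1+4yu^2)^{3/2}\rangle+\xi^2y$. Let $Y=y/(1+y)$. Then $1+4yu^2=(1+y)(1+\eta)$ with $\eta=Y(4u^2-1)$. We have $\langle\eta\rangle=-\frac13Y$, $\langle\eta^2\rangle=\frac23Y^2$, and $(1+\eta)^{3/2}\le1+\frac32\eta+\frac12\eta^2$. Therefore
\[
 f\le(1+y)^{3/2}\bigl(1-\tfrac12Y+\tfrac13Y^2\bigr)+\xi^2y .
\]
Both sides equal $1+(1+\xi^2)y+O(y^2)$. Consequently
\[
 f^{-9/7}\ge(1+y)^{-27/14}\bigl(1+\tfrac9{14}Y-\tfrac37Y^2\bigr)-\tfrac97\,\xi^2y\,(1+y)^{-24/7},
\]
with equality up to $O(y^2)$.

Integrate over $\xi$ and change variables from $y$ to $Y$. This does not affect the finite parts, because the exponents are not integers. We obtain
\begin{align*}
 \tfrac12\,4^{11/7}Z_{\rm I}\ge{}&\fp\int_0^1Y^{-18/7}(1-Y)^{1/2}\bigl(1+\tfrac{55}{42}Y+\tfrac{43}3Y^2+\tfrac{125}{14}Y^3-\tfrac{43}7Y^4\bigr)dY\\
 &-\tfrac97\bigl(\tfrac13J_0-\tfrac65J_1+\tfrac{31}5J_2\bigr).
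\end{align*}
The second line exceeds $1.97$. In the first line, the moments of $1,Y,\dots,Y^4$ are the Beta values $\mathrm B(n-\frac{11}7,\frac32)$, $n=0,\dots,4$. They equal $\mathrm B(\frac37,\frac32)$ times
\[
 -\tfrac{13}{176},\quad-\tfrac{13}8,\quad1,\quad\tfrac29,\quad\tfrac{40}{369},
\]
respectively. So the first line exceeds $13.44\,\mathrm B(\frac37,\frac32)$. The binomial series of $(1-Y)^{-1/2}$ gives
\[
 \mathrm B(\tfrac37,\tfrac32)\ge J_1+\tfrac12J_2+\tfrac38J_3+\tfrac5{16}J_4>1.84 .
\]
Since $2\cdot4^{-11/7}>0.226$, we conclude that $Z_{\rm I}>0.226\,(13.44\cdot1.84+1.97)>6$.

\emph{Step 3: $Z_{\rm II}>-5.94$.} With $a=1+\sqrt A\,u$ we have $(a^2-B)^{3/2}\le a^3-Ba$. The average of the right side is $1+\frac12A-B$. The same holds with $A$ and $B$ exchanged, so
\[
 k\le1+\frac{(A+B)(A^2+B^2-3AB)}{2(A^2+B^2)}=1+h\,\frac{(1+T)(18T-1-T^2)}{8D}\le1+\tfrac78Th .
\]
The last inequality holds because $7TD-(1+T)(18T-1-T^2)=(1-5T)^2+8T^3$. It follows that $(1-Th)k^{-9/7}\ge1-\frac{17}8Th$, with equality at $h=0$. The inner finite part in $Z_{\rm II}$ is therefore at least
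\[
 J_0-\tfrac{17}8TJ_1=-\tfrac{49}{12}\bigl(1+\tfrac{17}{20}T\bigr).
\]
Now $1+\frac{17}{20}T\le\frac{37}{20}(D/8)^{2/7}$ on $[0,1]$. This holds at both endpoints, and the right side is concave because $\sqrt D=\sqrt{(T+3)^2-8}$ is. Hence
\[
 Z_{\rm II}\ge-\frac{49}{12}\cdot\frac{37}{20}\int_0^1\frac{2(1-t^2)}{1+6t^2+t^4}\,dt=-\frac{49}{12}\cdot\frac{37}{20}\cdot\frac\pi4>-5.94 .
\]
Together with Step 2, this gives $Z_{\rm I}+Z_{\rm II}>0$.
\end{proof}

\end{document}
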